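\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}

\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Bag}{\mathcal{B}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Views}{\mathcal{V}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\pa}{\mathsf{par}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[From Tree Unravellings to Optimal Counting]
      {From Tree Unravellings to Optimal Counting in Anonymous Dynamic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{anonymous dynamic networks, counting, tree unravelling, history trees}

\begin{abstract}
In an \emph{anonymous dynamic network}, processes without identifiers communicate over links that change in every round. The \emph{counting problem} asks them to determine their number $n$ and halt, given only that $\ell\ge1$ of them are leaders. Earlier algorithms need about $3n$ rounds with one leader, $(\ell^2+\ell+1)n$ rounds with several leaders, and exponentially many rounds if the links are directed and the processes learn their outdegrees. Whether these bounds can be improved was left open by Di~Luna and Viglietta.

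We show that $2n-1$ rounds suffice in all of these cases, with polynomial local computation. We also find the exact optimum. With one leader, it is $2n-2$ in undirected networks and $2n-1$ in directed ones. With $2\le\ell<n$ leaders, it is $2n-2$ in directed networks.

If a network is regarded as a coalgebra, one step of the proof can be read as comparing, level by level, its tree unravelling with its reachable part.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Stabilization} and \emph{termination} are two ways in which a distributed algorithm can solve a problem. A stabilizing algorithm eventually outputs the right answer. A terminating algorithm must also recognize that the answer is right. The difference is marked in anonymous dynamic networks, where the processes have no identifiers, know no bound on their number, and are connected by a new graph in every round. What a process has seen may fit a small network perfectly, while the actual network is huge and most of it has not yet been heard from.

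The basic problem in this model is to count the processes or, more generally, to find the multiset of their inputs. Di~Luna and Viglietta~\cite{DV22} showed that in undirected networks with one leader, this can be done with stabilization in about $2n$ rounds and with termination in about $3n$ rounds. They proved a lower bound of $2n-O(1)$ for both tasks. Stabilization in $2n$ rounds extends to $\ell$ leaders~\cite{DV23} and to directed networks whose processes learn their outdegrees~\cite{Vig24}. The bounds for termination, however, grow to $(\ell^2+\ell+1)n$ and $2^{O(n\log n)}$, respectively. These papers leave three questions open.
\begin{enumerate}
\item Can counting terminate in $2n+O(1)$ rounds?
\item Must the running time grow with the number of leaders?
\item Can counting terminate in polynomially many rounds in directed networks?
\end{enumerate}

We answer all three with one algorithm, which halts after at most $2n-1$ rounds (Theorem~\ref{thm:upper}). We complement it by lower bounds that match it exactly, except in undirected networks with several leaders (Theorem~\ref{thm:exact}). Table~\ref{tab:results} compares the results with the best earlier bounds known to us.

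\begin{table}\centering
\begin{tabular}{@{}llccc@{}}
\toprule
Links & Leaders & Earlier Upper Bound & Upper Bound & Lower Bound\\
\midrule
Undirected & $\ell=1$ & $3n-2$ \cite{DV22} & $2n-2$ & $2n-2$\\
Undirected & $\ell\ge2$ & $(\ell^2+\ell+1)n$ \cite{DV23} & $2n-2$ & $2n-\ell-1$\\
Directed & $\ell=1$ & $2^{O(n\log n)}$ \cite{Vig24} & $2n-1$ & $2n-1$\\
Directed & $\ell\ge2$ & -- & $2n-2$ & $2n-2$\\
\bottomrule
\end{tabular}
\caption{Rounds needed for terminating counting with $n>\ell$ processes. The last two columns are proved here.}
\label{tab:results}
\end{table}

Our setting has a parallel in an idea of Wi{\ss}mann, Kocsis, Rot and Turkenburg~\cite{WKRT25}: the tree unravelling and the reachable part of a pointed coalgebra are two instances of one construction by levels. A dynamic network is a coalgebra for an analytic functor, and both instances have a meaning for it. The tree unravelling is what a process knows. The reachable part records who has influenced the process. Its levels grow until they contain everybody, but the process cannot see their sizes. Since corresponding levels carry the same behaviours, any upper bound on the number of processes that exhibit these behaviours limits the growth.

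The new ingredient is a way to obtain such a bound. A process looks for any weighting of the behaviours in its tree that satisfies the conservation laws of a network of size $n$. We compare this weighting with the true multiplicities by means of a potential. The potential starts below $n$, and it drops at every level at which some behaviour is more frequent than the weighting claims (Lemma~\ref{lem:drop}). Hence the weighting is an upper bound at one of $n$ consecutive levels. The process does not learn which level this is, and it does not need to.

\paragraph*{Related Work}
Describing the knowledge of an anonymous process by a tree goes back to Angluin~\cite{Ang80}, Yamashita and Kameda~\cite{YK96}, and Boldi and Vigna~\cite{BV02}. For static graphs, the depth to which such trees must be compared was studied by Norris~\cite{Nor95} and by Krebs and Verbitsky~\cite{KV15}. Their bounds involve the sizes of all graphs under comparison, whereas termination requires a bound in terms of the smaller network only.

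The growth of sets of influence in dynamic networks is a basic tool of Kuhn, Lynch and Oshman~\cite{KLO10}. Anonymous counting was studied by Michail, Chatzigiannakis and Spirakis~\cite{MCS13}, and first solved in polynomial time by Kowalski and Mosteiro~\cite{KM20}. The closest work is that on \emph{history trees}~\cite{DV22,DV23,Vig24}, from which we take several things. Our layers are the levels of a view in a history tree. The linear equations of Definition~\ref{def:cert}, and the fact that a level without branching determines their solution, underlie the stabilizing algorithms of these papers. Our undirected lower bound sharpens theirs. The terminating algorithms in that work confirm estimates of the multiplicities step by step; the potential replaces this procedure.

\paragraph*{Structure of the paper}
Section~\ref{sec:prelims} fixes the model and presents networks as coalgebras. Section~\ref{sec:levels} relates the two kinds of levels. In Section~\ref{sec:cert}, we introduce certificates and prove them sound. Section~\ref{sec:counting} contains the algorithm and the lower bounds, and Section~\ref{sec:fw} lists what remains open.

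\section{Preliminaries}\label{sec:prelims}

All proofs below are self-contained. We use coalgebraic terminology as in~\cite{WKRT25}.

\begin{nota}
The bag functor $\Bag$ sends a set $X$ to the set of finitely supported maps $X\to\N$. For a real-valued map $a$ and a finite subset $U$ of its domain, we write $a(U)=\sum_{u\in U}a(u)$. We fix a set $I$ of \emph{inputs}, some but not all of which are \emph{leader inputs}.
\end{nota}

\begin{defi}
A \emph{network} consists of a finite nonempty set $P$ of \emph{processes}, an input map $\iota\colon P\to I$, and a strongly connected directed multigraph $G_t$ on $P$ for every round $t\ge1$. We write $G_t(p,q)\in\N$ for the number of edges from $p$ to $q$. The \emph{size} of the network is $|P|$, and its \emph{leaders} are the processes with a leader input.

The network is \emph{undirected} if every $G_t$ is symmetric and has no loops. It is \emph{simple} if no $G_t$ has loops or parallel edges.
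\end{defi}

All processes run the same deterministic algorithm, starting in a state that depends only on their input. In round $t$, each process sends one and the same message along all its outgoing edges in $G_t$. It then receives the multiset of messages on its incoming edges, learns its outdegree in $G_t$, and updates its state. In an undirected network the outdegree is the number of messages received, so it gives no extra information. \emph{Time} $t$ is the moment after round $t$. An algorithm \emph{counts} if every process halts and outputs the size of the network.

\begin{asm}\label{asm:main}
We fix a number $\ell\ge1$ and consider only networks with exactly $\ell$ leaders. We work either in the \emph{directed case}, where all such networks are admitted, or in the \emph{undirected case}, where only the undirected ones are. Algorithms may depend on $\ell$ and on the case. We put
\[
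R(n)=\begin{cases}
2n-2&\text{if $n\ge2$, and either $\ell\ge2$ or we are in the undirected case,}\\
2n-1&\text{otherwise.}
\end{cases}
\]
\end{asm}

\noindent Note that $R$ is strictly increasing. Symmetric networks with loops fall under the directed case.

A network is a coalgebra on $P\times\N$ for the analytic functor
\[
FX=I+\N\times X\times\Bag X.
\]
Its structure sends $(p,0)$ to $\iota(p)$. It sends $(p,t+1)$ to the triple formed by the outdegree of $p$ in $G_{t+1}$, the state $(p,t)$, and the bag that contains each $(q,t)$ with multiplicity $G_{t+1}(q,p)$. Unfolding this structure from $(p,t)$ gives a finite tree, which we write as a term.

\begin{defi}
The sets of \emph{views} are $\Views_0=I$ and $\Views_{t+1}=\N\times\Views_t\times\Bag\Views_t$. The components of $v\in\Views_{t+1}$ are written $v=(\out(v),\pa(v),m_v)$, and $\pa(v)$ is the \emph{parent} of $v$. In a network, we put $\view(p,0)=\iota(p)$ and let $\view(p,t+1)$ be the view $v$ with
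\[
\out(v)=\sum_{q\in P}G_{t+1}(p,q),\qquad
\pa(v)=\view(p,t),\qquad
m_v(u)=\sum_{q\colon\view(q,t)=u}G_{t+1}(q,p).
\]
A \emph{leader view} is a view whose iterated parent in $\Views_0$ is a leader input.
\end{defi}

\begin{rem}\label{rem:know}
By induction on $t$, the state of $p$ at time $t$ under any algorithm is a function of $\view(p,t)$. Conversely, the processes can compute their views by sending their current view in each round.
\end{rem}

\section{Levels of a View}\label{sec:levels}

\subsection{Trees and Reachable Parts}

The construction by levels of~\cite{WKRT25} starts at the point of a coalgebra and repeatedly factorizes the successor map. With precise factorizations, every occurrence of a successor receives its own copy. The $k$-th level then consists of the paths of length $k$, and the levels form the tree unravelling. With least bounds, the $k$-th level is the set of endpoints of these paths, and the levels form the reachable part. For a network pointed at $(p,t)$, the latter levels are the sets $C_k\times\{t-k\}$ given by
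\[
C_0=\{p\},\qquad
C_{k+1}=C_k\cup\{q\in P\mid G_{t-k}(q,r)>0\text{ for some }r\in C_k\}\qquad(k<t).
\]
The tree does not tell which paths have the same endpoint. It does tell which views occur at each level.

\begin{defi}
The \emph{layers} $V_i\subseteq\Views_i$ of a view $w\in\Views_t$ are defined for $0\le i\le t$ by $V_t=\{w\}$ and
\[
V_i=\{u\in\Views_i\mid u=\pa(v)\text{ or }m_v(u)>0\text{ for some }v\in V_{i+1}\}.
\]
For $u\in V_i$ with $i<t$, the set of \emph{children} of $u$ is $\ch(u)=\{v\in V_{i+1}\mid\pa(v)=u\}$.
\end{defi}

\noindent Layers are indexed by time, so $V_{t-k}$ is the set of views at the $k$-th level of the tree.

\begin{lem}\label{lem:levels}
Let $w=\view(p,t)$ in a network of size $N$. For all $k\le t$, we have
\[
V_{t-k}=\{\view(q,t-k)\mid q\in C_k\}
\qquad\text{and}\qquad
|C_k|\ge\min(N,k+1).
\]
\end{lem}
\begin{proof}
Both claims are clear for $k=0$. The views mentioned by $\view(r,t-k)$ are the views at time $t-k-1$ of $r$ and of its in-neighbours in $G_{t-k}$. This gives the first claim by induction. If $C_k\ne P$, then some edge of the strongly connected graph $G_{t-k}$ enters $C_k$ from outside, so $C_{k+1}$ is strictly larger than $C_k$.
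\end{proof}

\subsection{The Census}

\begin{defi}
Let $w=\view(p,t)$ in a network. The \emph{census} of $w$ in this network is the map $b$ on the layers of $w$ given by
\[
b(v)=|\{q\in P\mid\view(q,i)=v\}|\qquad(v\in V_i).
\]
\end{defi}

The census counts all processes with a given view, whether or not they have influenced $p$. A process counted in $V_i$ need not be counted in $V_{i+1}$, since its next view may be unknown to $p$. In that case $w$ says nothing about its outdegree. This is the reason for the hypothesis of (C3) below.

\begin{lem}\label{lem:census}
The census $b$ of $w\in\Views_t$ in a network of size $N$ has the following properties.
\begin{enumerate}
\item[(C1)] Its values are positive integers.
\item[(C2)] For $u\in V_i$ with $i<t$, we have $b(u)\ge b(\ch(u))$.
\item[(C3)] If equality holds in \textup{(C2)} for $u$, then
\[
\sum_{v\in\ch(u)}b(v)\,\out(v)\ \ge\sum_{v\in V_{i+1}}b(v)\,m_v(u).
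\]
\item[(C4)] The sum of $b$ over the leader views of any layer is at most $\ell$.
\item[(C5)] For $i\le t$, we have $\min(N,t-i+1)\le b(V_i)\le N$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma~\ref{lem:levels} gives (C1) and (C5). A view determines the earlier views and the input of its process, which gives (C2) and (C4). Under the hypothesis of (C3), every process with view $u$ at time $i$ has a view in $\ch(u)$ at time $i+1$. The left-hand side is then the number of edges of $G_{i+1}$ that start at these processes. The right-hand side counts those of the edges that end at a process with a view in $V_{i+1}$.
\end{proof}

\section{Certificates}\label{sec:cert}

A certificate is a weighting of the first $n$ layers that obeys the same laws as the census in a network of size $n$. We allow real weights, so that certificates can be found by linear programming.

\begin{defi}\label{def:cert}
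Let $w\in\Views_t$ and $1\le n\le t+1$. A \emph{certificate of size $n$} for $w$ is a map $a$ from the layers $V_0,\dots,V_{n-1}$ to the real interval $[1,\infty)$ such that:
\begin{enumerate}
\item[(W1)] We have $a(V_0)=n$, and the sum of $a$ over the leader views in $V_0$ is $\ell$.
\item[(W2)] For $u\in V_i$ with $i<n-1$, we have $a(u)=a(\ch(u))$.
\item[(W3)] For $u\in V_i$ with $i<n-1$, we have
\[
\sum_{v\in\ch(u)}a(v)\,\out(v)=\sum_{v\in V_{i+1}}a(v)\,m_v(u).
\]
\item[(W4)] For $i<n-1$, the graph on $V_i$ with an edge $u\to\pa(v)$ for all $v\in V_{i+1}$ and all $u$ with $m_v(u)>0$ is strongly connected.
\item[(W5)] In the undirected case: if $n\ge2$ and $|V_{n-2}|=n$, then $m_v(\pa(v))=0$ for all $v\in V_{n-1}$.
\end{enumerate}
\end{defi}

\noindent By (W2), every view in $V_0,\dots,V_{n-2}$ has a child, and the two sums in (W1) have the same values on each of $V_0,\dots,V_{n-1}$. Conditions (W4) and (W5) concern $w$ alone.

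\begin{prop}\label{prop:complete}
Let $w=\view(p,t)$ in a network of size $n$, where $t\ge2n-2$. Then the census of $w$ restricts to a certificate of size $n$.
\end{prop}
\begin{proof}
By (C5), for $i\le n-1$ the layer $V_i$ contains the views of all processes at time $i$. This gives (W1) and (W2). Both sides of (W3) count the edges of $G_{i+1}$ that start at a process with view $u$. The graph in (W4) is the image of $G_{i+1}$ under the surjection $\view(-,i)\colon P\to V_i$, so it is strongly connected. If $|V_{n-2}|=n$, then the processes have distinct views at time $n-2$. Without loops, none of them receives its own view in the next round, which gives (W5).
\end{proof}

The rest of this section proves a converse: from time $R(n)$ on, a certificate of size $n$ cannot be wrong, however large the actual network might have been.

\subsection{The Potential}

\begin{asm}\label{asm:pair}
For the remainder of Section~\ref{sec:cert}, we fix a view $w=\view(p,t)$ in a network of size $N$, its census $b$, and a certificate $a$ of size $n$ for $w$.
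\end{asm}

We begin with a minimum principle for the ratio $b/a$.

\begin{lem}\label{lem:minimum}
Let $i<n-1$, and let $\rho>0$ satisfy $b\ge\rho a$ on $V_i$ and on $V_{i+1}$. Call a view $v$ in these layers \emph{tight} if $b(v)=\rho a(v)$. Suppose that each $v\in V_{i+1}$ is tight iff its parent is tight. Then either all views in $V_i$ are tight or none is.
\end{lem}
\begin{proof}
Let $u\in V_i$ be tight. Its children are tight, so (W2) gives $b(u)=b(\ch(u))$. By (C3) and (W3),
\[
\sum_{v\in V_{i+1}}b(v)\,m_v(u)
\le\sum_{v\in\ch(u)}\rho a(v)\,\out(v)
=\sum_{v\in V_{i+1}}\rho a(v)\,m_v(u).
\]
Since $b\ge\rho a$, every $v$ with $m_v(u)>0$ is tight, and hence so is $\pa(v)$. Thus the tight views of $V_i$ are closed under the edges of the strongly connected graph in (W4).
\end{proof}

\begin{defi}
A view $v$ in $V_0,\dots,V_{n-1}$ is \emph{high} if $b(v)>a(v)$, and \emph{low} otherwise. Its \emph{potential} is
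\[
\varphi(v)=\min\bigl(\floor{a(v)},\,b(v)-1\bigr).
\]
We write $\Phi_i=\varphi(V_i)$. The \emph{drop} at $u\in V_i$, for $i<n-1$, is $\delta(u)=\varphi(u)-\varphi(\ch(u))$.
\end{defi}

\noindent Potentials are nonnegative integers. Since $b(v)$ is an integer and $a(v)\ge1$, we have
\begin{equation}\label{eq:phi}
\varphi(v)=\floor{a(v)}\ge1\ \text{ if $v$ is high,}\qquad
\varphi(v)=b(v)-1\le\floor{a(v)}-1\ \text{ if $v$ is low.}
\end{equation}

\begin{lem}\label{lem:start}
Each of $V_0,\dots,V_{n-1}$ contains a low view. If $V_0$ contains $j$ low views, then $\Phi_0\le n-j$. In particular, $\Phi_0\le n-1$.
\end{lem}
\begin{proof}
On the leader views of such a layer, $a$ sums to $\ell\ge1$ and $b$ sums to at most $\ell$. So one of them is low. The bound on $\Phi_0$ follows from~\eqref{eq:phi} and $a(V_0)=n$.
\end{proof}

\begin{lem}\label{lem:local}
Let $u\in V_i$ with $i<n-1$. Then $\delta(u)\ge0$. Moreover, if $\delta(u)=0$, then:
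\begin{enumerate}
\item if $u$ is high, all its children are high;
\item if $u$ is low, it has exactly one child $v$, and $a(v)=a(u)$ and $b(v)=b(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k\ge1$ be the number of children of $u$. By (W2) and (C2),
\begin{align}
\varphi(\ch(u))&\le\sum_{v\in\ch(u)}\floor{a(v)}\le\floor{a(u)},\label{eq:first}\\
\varphi(\ch(u))&\le b(\ch(u))-k\le b(u)-1.\label{eq:second}
\end{align}
Hence $\delta(u)\ge0$. Suppose that $\delta(u)=0$. If $u$ is high, then~\eqref{eq:first} consists of equalities. So $\varphi(v)=\floor{a(v)}$ for every child $v$, and $v$ is high by~\eqref{eq:phi}. If $u$ is low, then~\eqref{eq:second} consists of equalities, which forces $k=1$ and $b(\ch(u))=b(u)$. The claim about $a$ is (W2).
\end{proof}

\begin{lem}\label{lem:drop}
If $i<n-1$ and $V_i$ contains a high view, then $\Phi_{i+1}\le\Phi_i-1$.
\end{lem}
\begin{proof}
We have $\Phi_i-\Phi_{i+1}=\delta(V_i)$. If the claim fails, then $\delta$ vanishes on $V_i$. Let $\rho$ be the least value of $b/a$ on $V_i$. Lemma~\ref{lem:start} gives $\rho\le1$. By Lemma~\ref{lem:local}, the child of a low view has the same ratio $b/a$ as its parent, while high views and their children have ratios greater than $1$. So the hypotheses of Lemma~\ref{lem:minimum} hold. But $V_i$ contains a tight view by the choice of $\rho$, and its high view is not tight. This is a contradiction.
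\end{proof}

\begin{cor}\label{cor:dominate}
There is an $i\le n-1$ such that $b\le a$ on $V_i$.
\end{cor}
\begin{proof}
Otherwise each of $V_0,\dots,V_{n-1}$ contains a high view. Then $\Phi_{n-1}\ge1$ by~\eqref{eq:phi}, whereas Lemmas~\ref{lem:start} and~\ref{lem:drop} give $\Phi_{n-1}\le0$.
\end{proof}

\begin{exa}\label{ex:cycles}
Let $Z_m$ be the network whose graph in every round is the directed cycle $0\to1\to\dots\to m-1\to0$, where $0$ is the only leader and all other inputs are equal. The view of process $j$ at time $t$ depends only on the sequence of inputs at $j,j-1,\dots,j-t$ modulo $m$. Hence, for $n\ge2$, process $n-1$ has the same view $w$ at time $2n-2$ in $Z_n$ and in $Z_{n+1}$.

Let $a$ be the certificate given by $Z_n$, and let $b$ be the census in $Z_{n+1}$. For $i\le n-1$, the views of $0,\dots,i$ in $V_i$ have $a=b=1$. For $i\le n-2$ there is one further view, shared by the processes that have not heard from the leader. It is high, with $a=n-1-i$ and $b=n-i$. Thus $\Phi_i=n-1-i$, and Corollary~\ref{cor:dominate} holds only for $i=n-1$.
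\end{exa}

\subsection{Soundness}

\begin{prop}\label{prop:notlarger}
If $t\ge R(n)$, then $N\le n$.
\end{prop}
\begin{proof}
Suppose that $N>n$. If $t\ge2n-1$, then (C5) gives $b(V_i)\ge n+1>a(V_i)$ for all $i\le n-1$. This contradicts Corollary~\ref{cor:dominate}.

It remains to treat $t=R(n)=2n-2$, where $n\ge2$. Now (C5) gives $b(V_i)\ge n+1$ for $i\le n-2$, and $b(V_{n-1})\ge n$. So each of $V_0,\dots,V_{n-2}$ contains a high view. By Lemmas~\ref{lem:start} and~\ref{lem:drop}, the integers $n-1\ge\Phi_0>\dots>\Phi_{n-1}\ge0$ decrease strictly, whence
\begin{equation}\label{eq:exact}
\Phi_i=n-1-i\qquad(0\le i\le n-1).
\end{equation}
From $\Phi_{n-1}=0$ we get $b=1$ on $V_{n-1}$, so $|V_{n-1}|\ge n$. As $a\ge1$ and $a(V_{n-1})=n$, it follows that
\[
|V_{n-1}|=n\qquad\text{and}\qquad a=b=1\text{ on }V_{n-1}.
\]
By downward induction with (W2) and (C2), the map $a$ has integer values and $b\ge a$ on all of $V_0,\dots,V_{n-1}$. So the low views are those with $b=a$. The children of a low view $u$ are low, because $b(\ch(u))\le b(u)=a(\ch(u))$. We now distinguish the two reasons for which $R(n)$ can be $2n-2$.

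\emph{Several leaders.} Each $V_i$ with $i\le n-2$ contains both low and high views. By Lemma~\ref{lem:minimum} with $\rho=1$, some high $u\in V_i$ must therefore have a low child. Then $\delta(u)\ge1$ by Lemma~\ref{lem:local}. Since $\delta(V_i)=1$ by~\eqref{eq:exact}, the drop vanishes at every low view of $V_i$. Thus each low view has a single child, which is low and has the same weight. Following children up to $V_{n-1}$, we see that every low view in $V_0$ has $a=1$. By $\Phi_0=n-1$ and Lemma~\ref{lem:start}, there is only one such view. But all leader views in $V_0$ are low, by $b\ge a$, (W1) and (C4). Hence $\ell=1$, a contradiction.

\emph{The undirected case.} Since $\Phi_{n-2}=1$, the layer $V_{n-2}$ has exactly one high view $h$, with $a(h)=1$, and its other views have $b=a=1$. So $|V_{n-2}|=n$, and each view in $V_{n-2}$ has exactly one child. Consider the set
\[
A=\{q\in P\mid\view(q,n-1)\in V_{n-1}\},
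\]
which contains one process for each view in $V_{n-1}$. Each $u\in V_{n-2}\setminus\{h\}$ is the view of exactly one process. That process lies in $A$, because the child of $u$ is the view of some process.

We claim that no edge of $G_{n-1}$ leaves $A$. Let $q\in A$ and $u=\view(q,n-2)$. If $u\ne h$, then (W3) says that the outdegree of $q$ is $\sum_{v\in V_{n-1}}m_v(u)$. As only $q$ has the view $u$, this sum is the number of edges from $q$ into $A$. If $u=h$, then by (W5) all in-neighbours of $q$ have views in $V_{n-2}\setminus\{h\}$, so they lie in $A$. By symmetry, they are also the out-neighbours of $q$. This proves the claim. Since $|A|=n<N$, it contradicts the strong connectivity of $G_{n-1}$.
\end{proof}

\begin{thm}\label{thm:sound}
If $t\ge R(n)$, then $N=n$, and the restriction of $a$ to $V_0$ is the multiset of inputs of the network.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:notlarger}, we have $N\le n$. Since $t\ge2n-2$, (C5) gives $b(V_i)=N$ for all $i\le n-1$. So these layers contain the views of all processes. In particular, (C2) is an equality for $i<n-1$, and $b$ sums to $\ell$ on the leader views of each of these layers.

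Suppose that $N<n$. Then $1\le|V_0|\le\dots\le|V_{n-1}|\le n-1$, so $|V_i|=|V_{i+1}|$ for some $i<n-1$. Each view in $V_i$ then has a single child, with the same values of $a$ and $b$. Applying Lemma~\ref{lem:minimum} to the least ratio $\rho$ on $V_i$ shows that $b=\rho a$ on $V_i$. Summing over the leader views gives $\rho=1$, and summing over all views gives $N=n$, a contradiction.

Hence $N=n$. By Corollary~\ref{cor:dominate}, we have $b\le a$ on some $V_i$ with $i\le n-1$. Both maps sum to $n$ there, so they agree on $V_i$. Both are additive over children, so they agree on $V_0$. Finally, $b$ restricted to $V_0$ is the multiset of inputs.
\end{proof}

\section{Counting}\label{sec:counting}

\subsection{Construction}

\begin{cons}\label{cons:algorithm}
Every process maintains its view, and sends it in every round. At each time of the form $t=R(m)$ with $m\ge1$, it tests whether its view has a certificate of size $m$. If so, it outputs $m$ and the restriction of the certificate to $V_0$, and halts.
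\end{cons}

\begin{thm}\label{thm:upper}
In every network of size $n$, all processes running Construction~\ref{cons:algorithm} halt at time $R(n)\le2n-1$, and output $n$ and the multiset of inputs. Message length and local computation are polynomial in $n$ and in the bit lengths of the inputs and edge multiplicities.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:sound}, no test succeeds at a time $R(m)$ with $m<n$. So all processes are still running at time $R(n)$. At that time all tests succeed by Proposition~\ref{prop:complete}, and the outputs are correct by Theorem~\ref{thm:sound}.

A view is stored as the list of its layers, with pointers from each layer to the preceding one. There are at most $2n$ layers, each with at most $n$ entries. Received views are merged by identifying equal entries, starting with layer $0$. Conditions (W4) and (W5) are checked directly. Conditions (W1)--(W3) and $a\ge1$ form a linear program with at most $n^2$ variables.
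\end{proof}

\subsection{Lower Bounds}

By Remark~\ref{rem:know}, a counting process cannot have halted while its view also occurs in a network of a different size. We now construct such pairs of networks. They use one leader input and one other input, and their graphs after the stated time are irrelevant.

\begin{prop}\label{prop:lower}
Let $1\le\ell<n$. In each of the following situations, a network of size $n$ and a network of size $N$ have processes with the same view at time $t$.
\begin{enumerate}
\item Both networks are simple, $\ell=1$, $N=n+1$ and $t=2n-2$.
\item Both networks are simple and undirected, $N=n+1$ and $t=2n-\ell-2$.
\item The networks are unrestricted, $N=n+\ell$ and $t=2n-3$.
\end{enumerate}
\end{prop}
\begin{proof}
Item (1) is Example~\ref{ex:cycles}. For the other items, we build networks $\Net$ and $\Net'$ on sets $P\subseteq P'$ with the same leaders. In each network, some processes are \emph{active}, and these are divided into named \emph{groups}. We maintain the invariant that all members of a group, in either network, have the same view. Initially all processes are active, and there are two groups: the leaders, and the \emph{pool} of all non-leaders.

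A round may split groups and deactivate processes. It preserves the invariant if every process that stays active receives messages only from processes that were active, and if its outdegree and the number of messages it receives from each old group are determined by its new group. The following two kinds of round have this property. To \emph{join} two processes is to add an edge in each direction.
\begin{itemize}
\item A \emph{splitting round} applies when all processes are active and the pool of $\Net$ has at least two members. In each network, arrange the pool in an undirected cycle, which is a double edge if it has two members. Choose a member $z\in P$ of the pool, and join it to every process outside the pool. Then $z$ leaves the pool and forms a singleton group. Both graphs are simple if the pool of $\Net$ had at least three members.
\item A \emph{star round} uses a process $z\in P$ that is active in both networks. In each network, join $z$ to all other processes and deactivate it.
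\end{itemize}

(2) If $n-\ell\ge2$, begin with $n-\ell-2$ splitting rounds. The pools are now $\{h,h'\}$ in $\Net$ and $\{h,h',x\}$ in $\Net'$. In the next round, join $h$ and $h'$ to all processes outside the pool. In addition, join $h$ to $h'$ in $\Net$, and join both to $x$ in $\Net'$. Deactivate $x$. The invariant is preserved, and $n-\ell-1$ rounds have passed. If $n-\ell=1$, omit all of these rounds. In either situation, all of $P$ is active in both networks, so we can add $n-1$ star rounds. One process of $P$ is still active in both networks at time $2n-\ell-2$.

(3) Fix a leader $\lambda$. We proceed in four phases.

First, use $n-\ell-1$ splitting rounds. The pool of $\Net$ is now a single process $h$, and the pool of $\Net'$ has $\ell$ further members.

Second, use $\ell-1$ rounds of the following kind. In $\Net$, join every leader to every non-leader. In $\Net'$, choose an active leader $z\ne\lambda$, and join each other active leader to every non-leader in $P$. Join $z$ to each active non-leader as many times as is needed to give the latter degree $\ell$; this is at least once. Also join $z$ to each inactive process, and then deactivate $z$ in $\Net'$. Both graphs are connected. In both, every leader that stays active receives one message from each singleton group and one from the pool, and every active non-leader receives $\ell$ messages from the leaders. So the invariant is preserved. After this phase, $\lambda$ is the only active leader of $\Net'$.

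Third, use $\ell-1$ directed rounds of the following kind. In $\Net$, let $z\ne\lambda$ be an active leader, and put $y=h$. In $\Net'$, let $z\ne h$ be a member of the pool, and put $y=\lambda$. In each network, deactivate $z$, add an edge from $z$ to every other process, and add an edge from $y$ to every process that stays active, including $y$ itself. Then give every process other than $z$ enough edges to $z$ to raise its outdegree to $N+1$. At least one such edge is needed, so both graphs are strongly connected. Every process that stays active has outdegree $N+1$, and receives one message from the leaders and one from the pool. So the invariant is preserved.

Fourth, use star rounds centred at $\lambda$ and at the $n-\ell-1$ singleton groups. The process $h$ is still active in both networks at time
\[
(n-\ell-1)+(\ell-1)+(\ell-1)+(n-\ell)=2n-3.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:exact}
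Let $1\le\ell<n$. The least worst-case halting time that a counting algorithm can achieve on networks of size $n$ is
\begin{enumerate}
\item exactly $2n-2$ in the undirected case with $\ell=1$;
\item exactly $2n-1$ in the directed case with $\ell=1$;
\item exactly $2n-2$ in the directed case with $\ell\ge2$;
\item between $2n-\ell-1$ and $2n-2$ in the undirected case with $\ell\ge2$.
\end{enumerate}
Items \textup{(1)}, \textup{(2)} and \textup{(4)} remain true if only simple networks are admitted.
\end{thm}
\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}. For the lower bounds, take the appropriate pair from Proposition~\ref{prop:lower}. If the process in the smaller network halted by time $t$ with output $n$, then by Remark~\ref{rem:know} so would the process in the larger one.
\end{proof}

\subsection{Consequences}

The requirement that every $G_t$ be strongly connected can be weakened. In a \emph{$\tau$-union-connected} network, only the union of any $\tau$ consecutive graphs has to be strongly connected. The following reduction is that of~\cite{DV23}.

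\begin{cor}
If $\tau$ is known, then the multiset of inputs of a $\tau$-union-connected network of size $n$ can be computed with termination in $\tau R(n)$ rounds. For counting, all bounds of Theorem~\ref{thm:exact} are multiplied by $\tau$.
\end{cor}
\begin{proof}
For the upper bound, divide time into blocks of $\tau$ rounds. Within a block, each process repeats one message, and adds up its outdegrees and the multisets it receives. This simulates one round on the sum of the $\tau$ graphs, so Theorem~\ref{thm:upper} applies. For the lower bound, insert $\tau-1$ rounds without edges before each round of the networks of Proposition~\ref{prop:lower}. The two views then agree up to time $\tau(t+1)-1$.
\end{proof}

We also obtain sharp bounds for stabilizing counting, although here we make no claim about efficient local computation.

\begin{cor}
Let $\ell=1$. There is an algorithm whose output in every network of size $n\ge3$ equals $n$ from time $R(n-1)$ on. This time is $2n-4$ in the undirected case and $2n-3$ in the directed case. No algorithm outputs the correct size at time $R(n-1)-1$ in all networks of sizes $n-1$ and $n$.
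\end{cor}
\begin{proof}
Each process outputs the least size $m$ of an admitted network in which its current view occurs. Clearly $m\le n$. If $m<n$ at a time $t\ge R(n-1)$, then $t\ge R(m)$. So the view has a certificate of size $m$ by Proposition~\ref{prop:complete}, contradicting Theorem~\ref{thm:sound}. The last claim follows from items (1) and (2) of Proposition~\ref{prop:lower}, applied to $n-1$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:fw}

With one leader, termination of counting costs just two rounds more than stabilization, and $2n-1$ rounds suffice regardless of the direction of the links and the number of leaders. We have not determined the exact optimum for undirected networks with $\ell\ge2$ leaders, where our bounds differ by $\ell-1$. The matching lower bound for directed networks with several leaders uses loops and parallel edges, and we do not know whether it holds for simple networks.

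Our algorithm sends entire views. With messages of $O(\log n)$ bits, counting is possible in $O(n^3)$ rounds in undirected networks with a leader~\cite{DV24}. The proof of Lemma~\ref{lem:drop} only uses the equations of the views of least ratio, but a process does not know which views these are. We leave open whether a much smaller certificate suffices, and whether it would lead to a faster algorithm with short messages.

\end{document}
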